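\documentclass[12pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Rev}{Rev}
\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\hi}{hi}
\DeclareMathOperator{\len}{len}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lev}[1]{\lfloor #1\rfloor_\eps}
\newcommand{\MTP}{MTP$_2$}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\cL}{\mathcal{L}}

\title{The Sample Complexity of Revenue Maximization with Affiliated Values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask how many samples are needed to learn a near-optimal truthful auction of one item to $n$ bidders whose values are affiliated, the standard model of positive dependence in auction theory. For values in $[0,1]$, we show that $(n/\eps)^{O(n/\eps)}$ samples suffice to come within $\eps$ of the optimal revenue. The distribution need not be regular or symmetric, and need not have a density. We also show that $2^{n^c}$ samples, for an absolute constant $c>0$, do not suffice for any fixed $\eps<1/4$, nor for any constant fraction of the optimal revenue. The sample complexity is therefore $\exp(n^{\Theta(1)})$. If the affiliation comes from a single unobserved state, the sample complexity is polynomial in $n$ for every fixed $\eps$. Both upper bounds rest on a theorem that $O(\eps^{-1}\log(n/\eps))$ bits of each bid are enough for near-optimal revenue.
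\end{abstract}

\section{Introduction}\label{intro}

Consider the sale of one item to $n$ bidders, whose profile of values $v=(v_1,\ldots,v_n)$ is drawn from an \emph{unknown} distribution $F$ on $[0,1]^n$. The seller sees independent samples of the whole profile. She then commits to a dominant-strategy incentive-compatible and ex-post individually rational auction, and wants its revenue from $F$ to be within $\eps$ of that of the best such auction. \citet{CR} initiated the study of how many samples this takes, as a function of the class of distributions to which $F$ is known to belong.

For independent values the answer is known. After a series of papers \citep{MR,DHP,GN}, \citet{GHZ} showed that it is $n/\eps^2$ up to logarithmic factors. For arbitrarily correlated values no finite number of samples is enough, even with two bidders.\footnote{Let $v_2$ be uniform over a huge finite set of negligible values, and let $v_1$ be a randomly chosen function of $v_2$ with range $\{1/2,1\}$. The optimal revenue is about $3/4$, but on values of $v_2$ that were never sampled the seller can expect only about $1/2$.}

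Between these extremes lie the \emph{affiliated} distributions of \citet{MW}. When such a distribution is known and regular, \citet{RT} describe the optimal auction. They also obtain a constant approximation from a single sample, under symmetry and hazard-rate assumptions. For general correlation, the known algorithms are given the distribution \citep{Ronen,PP,DFK,CFK}. Other work on learning with correlation treats different problems. \citet{FHHK}, \citet{ACS} and \citet{YB} study surplus extraction in the style of \citet{CM}, which gives up ex-post individual rationality, and \citet{BCD} allow correlation across items but keep the bidders independent. To our knowledge, neither a finite upper bound nor a superpolynomial lower bound was known for the class of affiliated distributions.

\medskip

In this paper we prove both. The upper bound comes from the following structural result.

\begin{theorem}[See also Theorem~\ref{coarsening}]\label{intro-coarse}
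Let $F$ be affiliated. Each bidder's range of values can be partitioned into $(n/\eps)^{O(1/\eps)}$ intervals, depending only on her marginal distribution, so that some auction that sees only which intervals contain the bids is within $\eps$ of the optimal revenue.
\end{theorem}

For independent values, one can replace each bid by a random draw from its interval. This averages the allocation over each cell of the grid and keeps it monotone, as in the randomized rounding of \citet{GN} and the resampling of \citet{HL}. We also average over cells, but with correlation the average need not be monotone. For example, if $v_1=v_2$ always, then \emph{every} way of dividing the diagonal between the two bidders extends to a truthful auction.

We overcome this with a dichotomy. Given the cells of her rivals, a bidder's value is typically either confined to a few cells, or almost independent of where the rivals lie inside their cells. For bidders of the second kind, averaging is almost monotone. Bidders of the first kind can be charged almost their full values, so we pool their allocations and reassign the pool by a monotone priority rule. Affiliation then lets us extend the resulting rule from typical profiles to all profiles, without ever overselling the item.

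\begin{theorem}[See also Theorem~\ref{learning}]\label{intro-learn}
For every affiliated $F$, an auction within $\eps$ of the optimal revenue can be learned, with probability at least $1-\delta$, from $(n/\eps)^{O(n/\eps)}\log(2/\delta)$ samples. If the values are independent conditioned on an unobserved real state, with monotone likelihood ratios, then $(n/\eps)^{O(1/\eps)}\log(2/\delta)$ samples suffice.
\end{theorem}

One might hope that the second bound holds for all affiliated distributions. It does not.

\begin{theorem}[See also Theorem~\ref{lower}]\label{intro-lower}
There is an absolute constant $c>0$ with the following property. Fix $\eps<1/4$ and $\alpha>0$, and let $n$ be large enough. No learner that uses $2^{n^c}$ samples comes within $\eps$ of the optimal revenue with probability $1/2$ for every affiliated $F$. The same holds if the goal is an $\alpha$ fraction of the optimal revenue.
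\end{theorem}

The difficulty here is that affiliation leaves room for only a faint unlearnable signal, on top of a much stronger signal that is easy to learn. We amplify the faint signal with a tree of hidden bits, tuned so that the two signals together sit exactly at an unstable fixed point. Then a seller who knows the faint signal can decode the root of the tree, and a seller who does not know it learns almost nothing about the root.

Together, the last two theorems place the sample complexity at $\exp(n^{\Theta(1)})$ for every fixed $\eps<1/4$. We do not determine the constant in the exponent, and we do not know whether the exponential dependence on $1/\eps$ is necessary.

\subsection{Structure}

Section~\ref{model} sets up the model. Section~\ref{information} proves the dichotomy, Section~\ref{coarsen} derives Theorem~\ref{intro-coarse} from it, and Section~\ref{learn} derives Theorem~\ref{intro-learn}. Section~\ref{hide}, which does not depend on Sections~\ref{information}--\ref{learn}, proves Theorem~\ref{intro-lower}. Three routine proofs appear in Appendix~\ref{deferred}.

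\section{Model and Background}\label{model}

\subsection{Auctions}

An \emph{auction} is a Borel allocation rule $x:[0,1]^n\to[0,1]^n$ such that $\sum_i x_i\le1$ and each $x_i(b)$ is nondecreasing in the bid $b_i$. Bidder $i$ pays
\[
p_i(b)=\int_0^{b_i}\bigl(x_i(b)-x_i(z,b_{-i})\bigr)\,dz .
\]
By \citet{Myerson}, every ex-post individually rational mechanism that is dominant-strategy truthful in expectation over its own coins has such an allocation rule, and charges at most these payments. Charging the winner $p_i(b)/x_i(b)$ makes the auction individually rational for every outcome of its coins. We write $\Rev^x(F)=\E\sum_ip_i(v)$ and $\OPT(F)=\sup_x\Rev^x(F)$.

Assume that $n\ge2$ and that $1/\eps\ge2$ is an integer. The \emph{level} $\lev{b_i}$ of a bid is the bid rounded down to a multiple of $\eps$. Let $x_i^{<z}(b_{-i})=\sup_{w<z}x_i(w,b_{-i})$, and define the \emph{level payment}
\begin{equation}\label{level-payment}
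P_i^x(b)=\eps\sum_{z\in\{\eps,2\eps,\ldots,\lev{b_i}\}}\bigl(x_i(b)-x_i^{<z}(b_{-i})\bigr).
\end{equation}
Clearly $0\le P_i^x(b)\le\lev{b_i}\,x_i(b)$. The term indexed by $z$ is at most the part of the integral defining $p_i$ over $[z-\eps,z]$, and at least the part over $[z,\min\{z+\eps,b_i\}]$. Hence $P_i^x\le p_i\le P_i^x+\eps x_i$, and the \emph{level revenue} $W^x(F)=\E\sum_iP_i^x(v)$ satisfies
\begin{equation}\label{level-revenue}
\Rev^x(F)-\eps\le W^x(F)\le\Rev^x(F).
\end{equation}

\begin{definition}[Fine Partition; Coarse Auction]
Let $\Q=(\Q_i)_i$ consist of one partition of $[0,1]$ into finitely many intervals for each bidder, with the level constant on each interval. We call $\Q$ \emph{$\eta$-fine} for $F$ if every $J\in\Q_i$ is either a single point or has $\Pr[v_i\in J]\le\eta$. An auction is \emph{$\Q$-coarse} if its allocation depends only on the intervals that contain the bids.
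\end{definition}

The payments and the level payments of a $\Q$-coarse auction also depend only on these intervals.

\subsection{Affiliation}

A nonnegative function $\pi$ on a finite product of chains is \emph{\MTP} if $\pi(a\vee a')\,\pi(a\wedge a')\ge\pi(a)\,\pi(a')$ for all $a,a'$, where $\vee$ and $\wedge$ are the coordinatewise maximum and minimum.

\begin{definition}[Affiliation]
A random vector is \emph{affiliated} if, however each axis is partitioned into finitely many intervals, the vector of intervals containing it has an \MTP\ probability mass function.
\end{definition}

This includes every distribution that has an \MTP\ density with respect to a product measure, as well as singular distributions such as those with $v_1=\cdots=v_n$. We use the following standard facts.

\begin{fact}[\citealp{FKG,KR,MW}]\label{facts}\leavevmode
\begin{enumerate}[label=\alph*.]
\item The \MTP\ property is preserved by taking products and by summing out coordinates. Hence it is preserved by restricting to a box and by merging consecutive values of a coordinate.
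\item Under an \MTP\ distribution, nondecreasing functions have nonnegative covariance.
\item Let $Z$ be obtained from an \MTP\ vector $Y$ by merging consecutive values (possibly all of them) in each coordinate. If $g$ is nondecreasing, then $\E[g(Y)\mid Z]$ is nondecreasing over the values of $Z$ that have positive probability.
\item A strictly positive function on $\{0,1\}^d$ is \MTP\ if it is \MTP\ on every two-dimensional face.
\end{enumerate}
\end{fact}

A $[0,1]$-valued function that is nondecreasing on the support extends to a nondecreasing function everywhere, so we do not distinguish between the two.

\subsection{Ranks}

The \emph{rank} of bidder $i$ is $u_i=F_i([0,v_i))+\xi_iF_i(\{v_i\})$, where $F_i$ is her marginal distribution and the $\xi_i$ are uniform on $[0,1]$, independent of each other and of $v$. Each $u_i$ is uniform on $[0,1]$, and almost surely $v_i$ is a nondecreasing function of $u_i$, namely its quantile function. We ignore null sets of ranks. An interval $J$ of values then corresponds to an interval $I_J$ of ranks, of length $F_i(J)$.

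\begin{lemma}\label{ranks}
If $v$ is affiliated, then so is $u$.
\end{lemma}

A \emph{grid} is a partition of each rank axis into finitely many intervals of positive length. Its \emph{mesh} is the largest length of an interval, and the \emph{cell} of $u$ is the vector of intervals that contain $u$.

\section{Bounding the Information Hidden inside a Cell}\label{information}

Throughout this section, $u$ is affiliated and has uniform marginals. We first show that a monotone function of $u$ is almost determined by the cell of $u$, however singular the distribution is.

\begin{lemma}\label{poincare}
Let $u\in[0,1]^d$. Let $C$ be its cell in a grid of mesh at most $h$, and let $C^{(k)}$ be its cell after every interval has been bisected $k$ times. If $g$ is a nondecreasing function of $C^{(k)}$ with values in $[0,1]$, then $\E\bigl|g-\E[g\mid C]\bigr|\le dh$.
\end{lemma}

\begin{proof}
Pass from $C$ to $C^{(k)}$ in $kd$ steps, each of which bisects all intervals of one coordinate. Consider the step that bisects coordinate $j$ for the $(r+1)$st time. Let $D$ be the cell before this step, let $I$ be its $j$th interval, with halves $I^-$ and $I^+$, and let $\beta$ be the indicator of $u_j\in I^+$. Since $\beta$ is binary,
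\[
\E\bigl|\E[g\mid D,\beta]-\E[g\mid D]\bigr|=2\,\E\bigl|\Cov(g,\beta\mid D)\bigr|.
\]
Conditioned on $I$, both $g$ and $\beta$ are nondecreasing functions of $C^{(k)}$. By Fact~\ref{facts}(a--c), both $\Cov(g,\beta\mid D)$ and $\Cov\bigl(\E[g\mid D],\E[\beta\mid D]\bigm| I\bigr)$ are therefore nonnegative. The law of total covariance gives
\[
\E\bigl|\Cov(g,\beta\mid D)\bigr|\le\E\Cov(g,\beta\mid I)
=\sum_I\frac{|I|}{4}\Bigl(\E[g\mid u_j\in I^+]-\E[g\mid u_j\in I^-]\Bigr).
\]
By Fact~\ref{facts}(c), the conditional means of $g$ are nondecreasing along the $j$th axis, so the differences are nonnegative and sum to at most $1$. As $|I|\le2^{-r}h$, the step contributes at most $2^{-r}h/2$. Summing over $r$ and $j$ proves the lemma.
\end{proof}

We apply this to the conditional distribution of one bidder given the others.

\begin{definition}[Line; Span; Dependence]
Fix a grid, let $C$ be the cell of $u\in[0,1]^n$, and let $0<\theta\le1/2$.
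\begin{itemize}
\item A \emph{line} of bidder $i$ is a value $\ell$ of $C_{-i}$ that has positive probability.
\item An interval $t$ of bidder $i$ is \emph{$\theta$-central} on $\ell$ if $\Pr[C_i\le t\mid\ell]\ge\theta$ and $\Pr[C_i\ge t\mid\ell]\ge\theta$. The \emph{span} of $\ell$ is the union of its central intervals, and $\Lambda(\ell)$ is the length of the span.
\item Let $\nu_t$ be the distribution of $u_{-i}$ given $C=(t,\ell)$. The \emph{dependence} $\Delta(\ell)$ is the largest total variation distance between $\nu_t$ and $\nu_{t'}$, over central $t,t'$ of positive probability given $\ell$.
\end{itemize}
\end{definition}

The central intervals are consecutive, and $\Pr[C_i\text{ is not central}\mid\ell]\le2\theta$. The highest central interval is the highest $t$ with $\Pr[C_i\ge t\mid\ell]\ge\theta$. By Fact~\ref{facts}(c), it is a nondecreasing function of $\ell$.

The next lemma is the dichotomy from Section~\ref{intro}: a line rarely has both a long span and a large dependence.

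\begin{lemma}\label{dichotomy}
For every grid of mesh at most $h$ and every bidder $i$,
\[
\E\Bigl[\Delta(C_{-i})\cdot\bigl(\Lambda(C_{-i})-h\bigr)^+\Bigr]\le\frac{nh}{2\theta^2}.
\]
\end{lemma}

\begin{proof}
Let $\omega$ be the cell of $u_{-i}$ after $k$ bisections, and define $\Delta_k$ like $\Delta$, with $\omega$ in place of $u_{-i}$. Since $\Delta_k\uparrow\Delta$, it suffices to prove the bound for $\Delta_k$. Let $\phi$ be the left endpoint of $C_i$, and let $g(\omega)=\E[\phi\mid\omega]$. This function is nondecreasing by Fact~\ref{facts}(c).

Condition on a line $\ell$ with $\Delta_k(\ell)>0$, and let $t<t'$ attain $\Delta_k(\ell)$. Let $U$ be the upward closure of $\{\omega:\nu_{t'}(\omega)>\nu_t(\omega)\}$. If $\omega\ge\omega_0$ and $\nu_{t'}(\omega_0)>\nu_t(\omega_0)$, then the \MTP\ inequality $\nu_t(\omega)\nu_{t'}(\omega_0)\le\nu_{t'}(\omega)\nu_t(\omega_0)$ gives $\nu_t(\omega)\le\nu_{t'}(\omega)$. Hence $\nu_{t'}(U)-\nu_t(U)=\Delta_k(\ell)$.

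The function $H(r)=\nu_r(U)$ is nondecreasing by Fact~\ref{facts}(c). Let $A<B$ be the lowest and highest central intervals, and let $(C_i',\phi')$ be an independent copy of $(C_i,\phi)$. Then
\[
\Cov(\mathbf 1_U,\phi)=\tfrac12\,\E\bigl[(H(C_i)-H(C_i'))(\phi-\phi')\bigr]\ge\theta^2\,\Delta_k(\ell)\,\bigl(\Lambda(\ell)-h\bigr)^+ .
\]
Indeed, the product in the expectation is never negative. With probability at least $2\theta^2$, one of $C_i,C_i'$ is at most $A$ and the other is at least $B$, and then the product is at least $\Delta_k(\ell)(\Lambda(\ell)-h)^+$.

On the other hand, still conditioned on $\ell$, we have $\Cov(\mathbf 1_U,\phi)=\Cov(\mathbf 1_U,g)\le\frac12\E|g-\E g|$. Average over $\ell$ and apply Lemma~\ref{poincare} to $u_{-i}$.
\end{proof}

\section{Coarsening Arbitrary Auctions}\label{coarsen}

This section proves Theorem~\ref{intro-coarse}. We show more: \emph{every} sufficiently fine partition will do, which is what allows a learner to choose one from samples.

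\begin{theorem}[Detailed form of Theorem~\ref{intro-coarse}]\label{coarsening}
Let $F$ be affiliated, let $\eta=(\eps/n)^{8/\eps}$, and let $\Q$ be $\eta$-fine for $F$. For every auction $x$ there is a $\Q$-coarse auction $x'$ with $W^{x'}(F)\ge W^x(F)-12\eps$.
\end{theorem}

An $\eta$-fine partition with $O(1/\eta)$ intervals per bidder always exists: cut at the multiples of $\eps$, and make each quantile whose order is a multiple of $\eta$ an interval of its own. So Theorem~\ref{intro-coarse} follows from Theorem~\ref{coarsening} and \eqref{level-revenue}, after rescaling $\eps$.

\subsection{Nested Grids}

Set
\[
\gamma=\eps/n,\qquad S=1/\eps,\qquad K_s=\gamma^{-8s},\qquad\lambda_s=\gamma^{8s-7}.
\]
Thus $\eta=1/K_S$, $\lambda_sK_s=\gamma^{-7}$ and $\lambda_{s+1}K_s=\gamma$.

For $s=1,\ldots,S$, the \emph{grid of scale $s$} cuts each rank axis wherever the level changes, and at every multiple of $1/K_s$. If such a multiple lies in the interior of $I_J$ for some $J\in\Q_i$ that is not a single point, we move that cut to the left endpoint of $I_J$. These grids are nested. The grid of scale $s$ has mesh at most $2/K_s$, and at most $2K_s$ cuts per axis. Each of its intervals $t$ has a single level, which we denote by $\lev{t}$.

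We call the grid of scale $S$ the \emph{fine} grid, and write $c$ for a fine cell. A \emph{rule} is a map $g$ from fine cells to $[0,1]^n$ such that each $g_i$ is nondecreasing in $c_i$. It is \emph{feasible} if $\sum_ig_i\le1$. Its level payments $P_i^g(c)$ are given by \eqref{level-payment}, where $g_i^{<z}(c_{-i})$ is the maximum of $g_i(t,c_{-i})$ over intervals $t$ of level below $z$. A maximum over the empty set is $0$.

\begin{lemma}\label{transfer}
For every feasible rule $g$ there is a $\Q$-coarse auction $x'$ with $W^{x'}(F)\ge\E\sum_iP_i^g(c)$, where $c$ is the fine cell of $u$.
\end{lemma}

We will be able to control feasibility only on a set of typical cells. The next lemma shows that this is enough, provided that the set is closed under $\vee$.

\begin{lemma}\label{extension}
Let $\cL$ be a set of fine cells that is closed under $\vee$. Let $g:\cL\to[0,1]^n$ satisfy $\sum_ig_i\le1$, and $g_i(a)\le g_i(a')$ whenever $a,a'\in\cL$, $a_{-i}=a'_{-i}$ and $a_i\le a'_i$. Then
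\[
\bar g_i(c)=\max\bigl\{g_i(a):a\in\cL,\ a_{-i}=c_{-i},\ a_i\le c_i\bigr\}
\]
defines a feasible rule that agrees with $g$ on $\cL$.
\end{lemma}

\begin{proof}
Monotonicity and agreement on $\cL$ are immediate. Feasibility at $c$ is clear if at most one $\bar g_i(c)$ is positive. If $\bar g_i(c)$ and $\bar g_j(c)$ are positive for $i\ne j$, and are attained at $a$ and $a'$, then $c=a\vee a'\in\cL$.
\end{proof}

\subsection{Choosing a Scale}

On fine lines we take $\theta=\gamma$. Let $\hi_i(c_{-i})$ be the highest central interval on the fine line $c_{-i}$, and let $\len_i$ be the length of the span of that line. For $s=1,\ldots,S+1$, define the random variable
\[
\kappa_s=\max\bigl\{\lev{v_i}:\len_i\le\lambda_s\bigr\}.
\]
Since $1\ge\kappa_1\ge\cdots\ge\kappa_{S+1}\ge0$, there is a scale $s\le S$ with\footnote{This is the familiar shifting argument of approximation schemes; see, e.g., \citet{Baker}.}
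\begin{equation}\label{scale}
\E[\kappa_s-\kappa_{s+1}]\le\eps.
\end{equation}
Fix this $s$. We call the grid of scale $s$ the \emph{rough} grid, and write $C$ for the rough cell that contains $c$. On rough lines we take $\theta=\gamma^2$. A rough line is \emph{stable} if its dependence is at most $\gamma$.

Let $\cL$ consist of the fine cells $c$ of positive probability such that, for every $i$,
\begin{itemize}
\item $c_i\le\hi_i(c_{-i})$, and
\item $C_i$ is at most the highest central interval on the rough line $C_{-i}$.
\end{itemize}
The set $\cL$ is closed under $\vee$. Indeed, if $a,a'\in\cL$, then $a\vee a'$ has positive probability by Lemma~\ref{ranks}. Its $i$th coordinate equals that of $a$ or of $a'$, and both upper bounds are nondecreasing functions of the line.

\subsection{Averaging on Stable Lines}

For a rough cell $C$ of positive probability, let $y_i(C)=\E[x_i(v)\mid C]$. For a stable line $\ell$ of bidder $i$, let
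\[
f_i(t,\ell)=\max\bigl\{(y_i(t',\ell)-\gamma)^+ : t'\le t,\ t'\text{ is central on }\ell,\ \Pr[C=(t',\ell)]>0\bigr\}.
\]
Set $f_i=0$ elsewhere. Regarded as a function of the fine cell, $f$ is a rule, though it need not be feasible.

\begin{lemma}\label{stable}
Let $C=(t,\ell)$ have positive probability, where $\ell$ is a stable line of bidder $i$ and $t$ is central on $\ell$. Then $f_i(C)\le y_i(C)$ and $P_i^f(C)\ge\E[P_i^x(v)\mid C]-\gamma$.
\end{lemma}

\begin{proof}
Let $t'<t$ be central, with $(t',\ell)$ of positive probability. Choose a value $w$ such that $v_i\le w$ on $t'$ and $v_i\ge w$ on $t$. By the monotonicity of $x_i$ and the stability of $\ell$,
\[
y_i(t',\ell)\le\E_{\nu_{t'}}x_i(w,v_{-i})\le\E_{\nu_t}x_i(w,v_{-i})+\gamma\le y_i(C)+\gamma .
\]
This proves the first claim.

Now let $z\le\lev{t}$ be a level. If $\lev{t'}<z$, then $v_i<z$ on $t'$, and in the same way
\[
y_i(t',\ell)\le\E_{\nu_{t'}}x_i^{<z}(v_{-i})\le\E\bigl[x_i^{<z}(v_{-i})\mid C\bigr]+\gamma.
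\]
Hence $f_i^{<z}(\ell)\le\E[x_i^{<z}(v_{-i})\mid C]$. Also $f_i(C)\ge y_i(C)-\gamma$ by definition. Substituting both bounds into \eqref{level-payment}, which has at most $1/\eps$ terms, proves the second claim.
\end{proof}

\subsection{Reassigning the Remainder}

Let $r(C)$ be the sum of $y_i(C)$ over the bidders $i$ whose rough line $C_{-i}$ is not stable. We reassign this amount as follows. At a cell $c\in\cL$, call bidder $i$ \emph{eligible} if $\hi_i(c_{-i})\subseteq C_i$. Let $e_i(c)=r(C)$ for the eligible bidder of highest level, if there is one, with ties broken by index. Let $e_j(c)=0$ for all other bidders $j$.

\begin{lemma}\label{combined}
The function $g=f+e$ on $\cL$ satisfies the hypotheses of Lemma~\ref{extension}. Its extension $\bar g$ satisfies, for every $c\in\cL$ and every $i$,
\[
P_i^{\bar g}(c)\ge P_i^f(C)+\lev{c_i}\,e_i(c).
\]
\end{lemma}

\begin{proof}
\emph{Feasibility.} Let $c\in\cL$. On a stable line, $C_i$ is either central or below all central intervals, and in the latter case $f_i(C)=0$. So $f_i(C)\le y_i(C)$ by Lemma~\ref{stable}. On other lines $f_i(C)=0$. Therefore $\sum_ig_i(c)\le\sum_if_i(C)+r(C)\le\sum_iy_i(C)\le1$.

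\emph{Monotonicity.} It suffices to consider $e$. Let $a,a'\in\cL$ with $a_{-i}=a'_{-i}$ and $a_i\le a'_i$, and suppose that $e_i(a)>0$. Then $a_i\le a'_i\le\hi_i(a_{-i})$, and the first and last of these lie in one rough interval. So $a$ and $a'$ lie in the same rough cell $C$, and $i$ is eligible at $a'$. If $j\ne i$ is eligible at $a'$, then
\[
a_j\le\hi_j(a_{-j})\le\hi_j(a'_{-j})\subseteq C_j,
\]
so $j$ is also eligible at $a$. The levels are the same at $a$ and $a'$. Hence $i$ is chosen at $a'$ too, and $e_i(a')=e_i(a)$.

\emph{Payments.} Let $z\le\lev{c_i}$, and let $a\in\cL$ satisfy $a_{-i}=c_{-i}$ and $\lev{a_i}<z$. Since $c_i\le\hi_i(c_{-i})$, the intervals $a_i$ and $\hi_i(c_{-i})$ have different levels. So $i$ is not eligible at $a$, and $e_i(a)=0$. Thus $\bar g_i^{<z}(c_{-i})\le f_i^{<z}(C_{-i})$, and the claim follows from \eqref{level-payment}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{coarsening}]
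Call $u$ \emph{typical} if none of the following events occurs for any bidder $i$.
\begin{enumerate}
\item The interval $c_i$ is not central on its fine line. This has probability at most $2\gamma$.
\item The interval $C_i$ is not central on its rough line. This has probability at most $2\gamma^2\le\gamma$.
\item The span of the fine line is not contained in the span of the rough line. On such a fine line, event~2 has conditional probability at least $\gamma$. By Markov's inequality, event~3 has probability at most $2\gamma$.
\item The rough line is not stable, and its span is longer than $\lambda_s$. Apply Lemma~\ref{dichotomy} with $h=2/K_s\le\lambda_s/2$ and $\theta=\gamma^2$. The probability is at most
\[
\frac{n/(K_s\gamma^4)}{\gamma\lambda_s/2}=2n\gamma^2\le\gamma.
\]
\item The rank $u_i$ is within distance $\lambda_{s+1}$ of a cut of the rough grid. Since $u_i$ is uniform, this has probability at most $4\lambda_{s+1}K_s=4\gamma$.
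\end{enumerate}
So $u$ is typical with probability at least $1-10n\gamma=1-10\eps$.

Let $u$ be typical. Then $c\in\cL$, since events 1 and 2 do not occur. If the rough line of bidder $i$ is not stable, then $\len_i\le\lambda_s$, since events 3 and 4 do not occur. Hence $\lev{v_i}\le\kappa_s$. As levels are constant on $C$,
\[
\sum_{i:\,C_{-i}\text{ not stable}}\E[P_i^x(v)\mid C]\le r(C)\,\kappa_s .
\]
Next, suppose that $\len_j\le\lambda_{s+1}$. Since events 1 and 5 do not occur, the span of the fine line of $j$ contains $u_j$ and lies inside $C_j$. So $j$ is eligible, and therefore
\[
\sum_i\lev{c_i}\,e_i(c)\ge r(C)\,\kappa_{s+1}.
\]
Combining these two bounds with Lemmas~\ref{stable} and~\ref{combined}, every typical $u$ satisfies
\[
\sum_iP_i^{\bar g}(c)\ge\E\Bigl[\sum_iP_i^x(v)\Bigm| C\Bigr]-n\gamma-(\kappa_s-\kappa_{s+1}).
\]
The left-hand side is nonnegative for every $u$, and the conditional expectation is at most $1$. Taking expectations and using \eqref{scale}, we get $\E\sum_iP_i^{\bar g}(c)\ge W^x(F)-10\eps-\eps-\eps$. Lemma~\ref{transfer} completes the proof.
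\end{proof}

\section{Learning a Coarse Auction from Samples}\label{learn}

By Theorem~\ref{coarsening}, the learner only has to estimate a distribution on a finite set. This is cheaper when the distribution has more structure, as in the following standard model of unobserved heterogeneity.

\begin{definition}[One-State Distribution]
We call $F$ a \emph{one-state} distribution if the values are independent conditioned on a real random variable $\Theta$, and their conditional densities (each with respect to some $\sigma$-finite measure) satisfy
\[
f_i(w\mid\vartheta)\,f_i(w'\mid\vartheta')\ge f_i(w'\mid\vartheta)\,f_i(w\mid\vartheta')\qquad\text{for all }w<w'\text{ and }\vartheta<\vartheta'.
\]
\end{definition}

Such a distribution is affiliated \citep{KR,MW}. The learner knows neither the $f_i$ nor the distribution of $\Theta$, and never observes $\Theta$.

\begin{theorem}[Detailed form of Theorem~\ref{intro-learn}]\label{learning}
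For each class below there is a learner that always outputs an auction, and that for every $F$ in the class has revenue at least $\OPT(F)-\eps$ with probability at least $1-\delta$.
\begin{enumerate}[label=\alph*.]
\item For affiliated distributions, it uses $(n/\eps)^{O(n/\eps)}\log(2/\delta)$ samples, and runs in time polynomial in this number.
\item For one-state distributions, it uses $(n/\eps)^{O(1/\eps)}\log(2/\delta)$ samples.
\end{enumerate}
\end{theorem}

\begin{proof}
It suffices to achieve a loss of $O(\eps)$. Let $\eta=(\eps/n)^{8/\eps}$. The learner takes three steps.
\begin{enumerate}
\item Draw $O(\eta^{-2}\log(n/\delta))$ samples. For each bidder, cut $[0,1]$ at the multiples of $\eps$, and make each empirical quantile whose order is a positive multiple of $\eta/2$ an interval of its own. The resulting partition $\Q$ has at most $k=O(1/\eta)$ intervals per bidder.
\item Let $\pi$ be the distribution of the profile of $\Q$-intervals under $F$. Use fresh samples to compute an estimate $\hat\pi$ of $\pi$.
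\item Output a $\Q$-coarse auction that maximizes the level revenue under $\hat\pi$. As in \citet{DFK}, this is a linear program, with at most $nk^n$ variables.
\end{enumerate}
By the Dvoretzky--Kiefer--Wolfowitz inequality \citep{Massart}, with probability at least $1-\delta/2$ all $n$ empirical distribution functions in step~1 are uniformly within $\eta/4$ of the true ones. Every interval that is not a single point has empirical mass at most $\eta/2$, so $\Q$ is then $\eta$-fine.

The total level payment at any profile lies in $[0,1]$. So if $\hat\pi$ is within total variation distance $O(\eps)$ of $\pi$, then the output is within $O(\eps)$ of the largest level revenue of any $\Q$-coarse auction. By Theorem~\ref{coarsening} and \eqref{level-revenue}, its revenue is at least $\OPT(F)-O(\eps)$. It remains to obtain such a $\hat\pi$ with probability $1-\delta/2$.

For part a, take the empirical distribution of $O\bigl((k^n+\log(2/\delta))/\eps^2\bigr)$ samples.

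For part b, let
\[
G(\vartheta)=\sum_i\sum_{J\in\Q_i}\Pr[v_i\text{ lies above }J\mid\Theta=\vartheta]\in[0,nk].
\]
Monotone likelihood ratios make every term nondecreasing in $\vartheta$. The total variation distance between two distributions on a chain is at most the sum of the absolute differences of their tail probabilities. So the conditional distributions of the profile of intervals given $\vartheta$ and given $\vartheta'$, which are product distributions, are within distance $|G(\vartheta)-G(\vartheta')|$ of each other. Grouping the states by $\lfloor G/\eps\rfloor$ shows that $\pi$ is within $\eps$ of a mixture of $M=nk/\eps+1$ product distributions.

Now round the mixture weights to multiples of $\eps/M$ and the marginal probabilities to multiples of $\eps/(nk)$, keeping each total equal to $1$. This gives a family $\mathcal C$ that does not depend on $F$ except through $\Q$, has $\log|\mathcal C|=\mathrm{poly}(n,k,1/\eps)$, and contains a distribution within $O(\eps)$ of $\pi$. From $O\bigl((\log|\mathcal C|+\log(2/\delta))/\eps^2\bigr)$ samples, the minimum-distance estimate \citep[Chapter~6]{DL} returns a member of $\mathcal C$ whose distance from $\pi$ is at most $\eps$ plus three times that of the closest member.
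\end{proof}

We make no claim about the running time in part b.

\section{Hiding a Value from the Learner}\label{hide}

We now prove Theorem~\ref{intro-lower}. Only the first bidder will have a significant value. The other bids will reveal that value to a seller who knows $F$, and reveal almost nothing to a seller who has only samples.

\begin{theorem}[Detailed form of Theorem~\ref{intro-lower}]\label{lower}
There is an absolute constant $c>0$ with the following property. Let $G$ be a finitely supported distribution on $[0,1]$, with mean $\mu$ and monopoly revenue $R=\max_p p\cdot G([p,1])$. Let $\rho>0$, and let $n$ be large enough. For every learner that uses at most $2^{n^c}$ samples, there is an affiliated $F$ such that $\OPT(F)\ge\mu-\rho$, but the learner's revenue is at least $R+\rho$ with probability at most $\rho$.
\end{theorem}

If $G$ is uniform on $\{1/2,1\}$, then $\mu-R=1/4$. If $G$ is supported on $\{2^{j-k}:0\le j\le k\}$ with $G([2^{j-k},1])=2^{-j}$, then $\mu/R=1+k/2$. Taking $\rho$ small gives the two claims of Theorem~\ref{intro-lower}.

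The construction combines three known devices: a perturbation by random signs \citep{Paninski}, a second-moment recursion for broadcasting on a tree \citep{EKPS}, and amplification around an unstable fixed point \citep{Valiant}. Below, $m$ is a large integer, and asymptotic notation refers to $m\to\infty$.

\subsection{A Faint Signal}

A \emph{block} is a string $a\in\{0,1\}^m$, and $|a|$ is its number of ones. Let
\[
D_0(a)=\frac{1}{(m+1)\binom{m}{|a|}},
\]
and let $w(a)$ be proportional to $(1+1/m)^{|a|}$, normalized so that $\E_{D_0}w=1$. For each $j\in[m/3,2m/3]$, divide the blocks with $|a|=j$ into pairs, leaving at most one block unpaired.

A \emph{key} $\sigma$ assigns a sign to every pair. Let $h_\sigma$ equal this sign on the first member of the pair, the opposite sign on the second member, and $0$ on unpaired blocks. We also allow $\sigma=0$, meaning $h_0\equiv0$; this is not a key. With $\tau=1/(2m+1)$, define the distribution
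\[
D_1^\sigma(a)=D_0(a)\,w(a)\,\bigl(1+\tau h_\sigma(a)\bigr).
\]
Recall that $\chi^2(D_1\|D_0)=\E_{D_0}(D_1/D_0)^2-1$, and that the total variation distance is at most $\sqrt{\chi^2}$.

\begin{lemma}\label{block}
For every key $\sigma$, and for $\sigma=0$, the function on $\{0,1\}\times\{0,1\}^m$ that maps $(0,a)$ to $D_0(a)$ and $(1,a)$ to $D_1^\sigma(a)$ is \MTP, and $D_1^\sigma\le2D_0$. The number $X=\chi^2(D_1^\sigma\|D_0)$ is the same for all keys. With $\bar X=\chi^2(D_1^0\|D_0)$, we have
\[
1/20\le\bar X<X\le1/10\qquad\text{and}\qquad X-\bar X=\Omega(m^{-2}).
\]
\end{lemma}

\subsection{Amplifying the Signal}

Define $q>0$ by
\begin{equation}\label{fixed-point}
(1+q^2X)^{16}=1+X .
\end{equation}
Bernoulli's inequality gives $16q^2\le1$. Consider a complete $16$-ary tree of height $T$, with a hidden bit at each node. The children of a $0$ are all $0$. Each child of a $1$ is independently $1$ with probability $q$. Each leaf independently emits a block, drawn from $D_0$ if its bit is $0$ and from $D_1^\sigma$ if its bit is $1$. The \emph{output} of the tree is the list of these blocks.

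\begin{lemma}\label{amplify}
There is $T=O(\log m)$ for which the distributions of the output given root bit $1$ and given root bit $0$ have
\begin{enumerate}[label=\alph*.]
\item total variation distance at least $1/3200$, for every key $\sigma$, and
\item $\chi^2$-divergence at most $m^{-2}$, for $\sigma=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L_d$ be the likelihood ratio of root bit $1$ to root bit $0$ in a tree of height $d$. All expectations are under root bit $0$. Then $L_{d+1}$ is a product of $16$ independent copies of $1+q(L_d-1)$. So $X_d=\E L_d^2-1$ satisfies
\[
X_{d+1}=\Phi(X_d),\qquad\text{where }\Phi(x)=(1+q^2x)^{16}-1 .
\]

For a key, $X_d=X$ for every $d$, by \eqref{fixed-point}. We claim that also $\E L_d^3\le3$ for every $d$. For $d=0$ this follows from $L_0\le2$ and $X\le1/10$. If it holds for $d$, then $\E(L_d-1)^3=\E L_d^3-3X-1\le3$, and so
\[
\E L_{d+1}^3\le(1+3q^2X+3q^3)^{16}\le e^{3X+3q}\le e^{1.05}<3 .
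\]
Hence $\E|L_d-1|^3\le4$. By the Cauchy--Schwarz inequality, $X^2\le\E|L_d-1|\cdot\E|L_d-1|^3$. The total variation distance $\frac12\E|L_d-1|$ is therefore at least $X^2/8\ge1/3200$.

For $\sigma=0$, the recursion starts from $\bar X$. The polynomial $\Phi$ has nonnegative coefficients and no constant term. Its linear coefficient is $A=16q^2$, and $\Phi(X)=X$ gives $1-A\ge\binom{16}{2}q^4X=\frac{15}{32}A^2X$. Considering the cases $A\le1/2$ and $A>1/2$, we get $1-A\ge\zeta$ for $\zeta=1/200$. The ratios $r_d=X_d/X\in(0,1)$ thus satisfy
\[
r_{d+1}\le Ar_d+(1-A)r_d^2\le r_d\bigl(1-\zeta(1-r_d)\bigr).
\]
It follows that $1-r_{d+1}\ge(1-r_d)(1+\zeta r_d)$, and so
\[
\frac{r_{d+1}}{1-r_{d+1}}\le\Bigl(1-\frac\zeta2\Bigr)\frac{r_d}{1-r_d}.
\]
By Lemma~\ref{block}, $r_0/(1-r_0)=O(m^2)$. So $X_T\le m^{-2}$ for some $T=O(\log m)$.
\end{proof}

\subsection{The Hard Distributions}

\begin{proof}[Proof of Theorem~\ref{lower}]
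Let $g_0<\cdots<g_k$ be the support of $G$. Define $F_\sigma$ as follows. Draw $v_1$ from $G$. For each $j=1,\ldots,k$, grow $m$ independent trees of height $T$ whose root bit is the indicator of $v_1\ge g_j$. Each bit of each emitted block, multiplied by $1/n$, is the value of one further bidder. This requires $1+km^216^T=k\cdot m^{O(1)}$ bidders. So for large $n$ we may take $m=\lfloor n^{2c}\rfloor$, for an absolute constant $c>0$, and give all remaining bidders the value $0$.

\emph{Affiliation.} The joint mass function of $v_1$, the hidden bits and the blocks is a product of \MTP\ factors. These are the mass function of $G$; the indicators that each root bit equals a given nondecreasing function of $v_1$; the parent-to-child kernels, which vanish when the parent is $0$ and the child is $1$; and the emission kernels of Lemma~\ref{block}. By Fact~\ref{facts}(a), $F_\sigma$ is affiliated.

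\emph{Optimal revenues.} Let $\sigma$ be a key. By Lemma~\ref{amplify}(a) and Hoeffding's inequality, the $m$ trees for index $j$ determine their common root bit with error probability $e^{-\Omega(m)}$. The seller can decode $v_1$ from the other bids and offer the item to bidder $1$ at that price. So $\OPT(F_\sigma)\ge\mu-o(1)$.

For $\sigma=0$, Lemma~\ref{amplify}(b) bounds the $\chi^2$-divergence for $m$ trees by $(1+m^{-2})^m-1=O(1/m)$. Hence $F_0$ is within total variation distance $O(k/\sqrt m)$ of a distribution in which $v_1$ is independent of $v_{-1}$. Under that distribution, any auction earns at most $R$ from bidder $1$ and at most $1/n$ from the others. So $\OPT(F_0)\le R+o(1)$.

\emph{Indistinguishability.} Let $t=\lfloor2^{n^c}\rfloor$, so that $t\le2^{m/7}$ for large $n$. Consider $t+m$ samples, which contain at most $(t+m)n$ blocks. The \emph{class} of a block is its pair if it has one, and the block itself otherwise. The joint distribution of the first bidder's values, the hidden bits and the classes is the same for every $\sigma$, including $\sigma=0$.

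Given the hidden bits, the blocks are independent. Each pair has probability at most $4\cdot2^{-m/3}$, because $\binom mj\ge2^{m/3}$ for $j\in[m/3,2m/3]$. So the probability that some pair occurs twice is at most $4(t+m)^2n^22^{-m/3}=o(1)$. Condition on hidden bits and classes in which no pair occurs twice. For a uniformly random key, the members chosen from the pairs are then independent and uniform, exactly as they are for $\sigma=0$. Therefore $t+m$ samples from $F_\sigma$, with $\sigma$ a uniformly random key, are within total variation distance $o(1)$ of $t+m$ samples from $F_0$.

\emph{Conclusion.} Run the learner on the first $t$ samples, and \emph{accept} if the average revenue of its auction on the last $m$ samples is at least $R+\rho/2$. Under $F_0$ we accept with probability $o(1)$, by Hoeffding's inequality. By indistinguishability, there is a key $\sigma$ such that we accept with probability $o(1)$ under $F_\sigma$. But whenever the learned auction has revenue at least $R+\rho$ from $F_\sigma$, we accept with conditional probability $1-o(1)$. So the learner achieves this revenue with probability $o(1)$.
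\end{proof}

The distributions $F_\sigma$ are far from symmetric. We do not know whether polynomially many samples suffice for all symmetric affiliated distributions.

\appendix

\section{Deferred Proofs}\label{deferred}

\subsection{Proof for Section~\ref{model}}

\begin{proof}[Proof of Lemma~\ref{ranks}]
Fix a grid. Partition each value axis into intervals so that the quantile at each cut of the grid is an interval of its own. For every other value interval $J$, the rank interval $I_J$ has no cut in its interior. So, given the value intervals $(J_i)_i$, the grid intervals $(t_i)_i$ containing the ranks are independent, and $t_i$ has a distribution $k_i(J_i,\cdot)$ that depends only on $J_i$. Set $k_i(J,\cdot)=0$ if $F_i(J)=0$.

Higher values have higher ranks, so $k_i(J,t')\,k_i(J',t)=0$ whenever $J<J'$ and $t<t'$. Hence each $k_i$ is \MTP. Multiply the mass function of $(J_i)_i$ by $\prod_ik_i(J_i,t_i)$, sum out the $J_i$, and apply Fact~\ref{facts}(a).
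\end{proof}

\subsection{Proof for Section~\ref{coarsen}}

\begin{proof}[Proof of Lemma~\ref{transfer}]
Given a bid $b_i\in J\in\Q_i$, draw a fine interval $c_i$ as follows, independently for each bidder.
\begin{itemize}
\item If $F_i(J)>0$, draw $c_i$ from the distribution of the fine interval of $u_i$ given $v_i\in J$. By the choice of cuts, this is deterministic unless $J$ is a single point.
\item If $F_i(J)=0$ and some lower interval of $\Q_i$ has positive probability, let $c_i$ be the highest fine interval that can be drawn from such a lower interval.
\item Otherwise, let $c_i$ be the lowest fine interval, and exclude bidder $i$ from winning.
\end{itemize}
Let $x'_i(b)=\E\,g_i(c)$, or $0$ if $i$ is excluded. A bid in a higher interval of $\Q_i$ surely yields a weakly higher $c_i$. So $x'$ is a $\Q$-coarse auction.

A bid below a level $z$ either excludes $i$ or yields $\lev{c_i}<z$. Hence $(x')_i^{<z}(b_{-i})\le\E\,g_i^{<z}(c_{-i})$. If $F_i(J)>0$, then $\lev{c_i}=\lev{b_i}$, and so $P_i^{x'}(b)\ge\E\,P_i^g(c)$. Finally, when $b$ is drawn from $F$, the vector $c$ is distributed as the fine cell of $u$.
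\end{proof}

\subsection{Proof for Section~\ref{hide}}

\begin{proof}[Proof of Lemma~\ref{block}]
By Fact~\ref{facts}(d), it suffices to check two-dimensional faces. Note that $(1+\tau)/(1-\tau)=1+1/m$.

Changing one bit of $a$ from $0$ to $1$ multiplies $D_1^\sigma/D_0$ by at least $(1+1/m)(1-\tau)/(1+\tau)=1$. This handles the faces that involve the hidden bit. Any other face consists of four blocks with $j-1,j,j,j+1$ ones, where $1\le j\le m-1$. On it, the ratio of the two sides of the \MTP\ inequality for $D_0$ is
\[
\Bigl(1+\frac1j\Bigr)\Bigl(1+\frac1{m-j}\Bigr)\ge\Bigl(1+\frac1m\Bigr)^2 .
\]
The factor $w$ leaves this ratio unchanged, and the factor $1+\tau h_\sigma$ divides it by at most $(1+1/m)^2$. So the ratio is at least $1$ for $D_1^\sigma$ as well.

Under $D_0$, the number $|a|$ is uniform on $\{0,\ldots,m\}$. As $m\to\infty$, the difference $w(a)-e^{|a|/m}/(e-1)$ tends to $0$ uniformly in $a$. Hence $1/2\le w\le1.6$ for large $m$, which gives $D_1^\sigma\le2D_0$. Moreover,
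\[
\bar X=\E_{D_0}w^2-1\longrightarrow\frac{e+1}{2(e-1)}-1=0.0819\ldots
\]
For a key $\sigma$, the function $h_\sigma$ has mean $0$ given $|a|$, so $X=\bar X+\tau^2\,\E_{D_0}[w^2h_\sigma^2]$. Here $h_\sigma^2$ is the indicator of the paired blocks. It does not depend on the key, and its mean tends to $1/3$. Thus $X-\bar X=\Theta(m^{-2})$, and the remaining bounds follow.
\end{proof}

\end{document}
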